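\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}S}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inverse Continuity via a Quadratic Equation]{Inverse Continuity on the
Field of Values via a Quadratic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n$-by-$n$ matrix, and let $f_A(x)=x^*Ax$ map the unit sphere onto
the field of values $F(A)$. Corey, Johnson, Kirk, Lins and Spitkovsky proved
that the image of any neighborhood of $x$ contains a copy of $F(A)$ contracted
toward $f_A(x)$. It follows that $f_A^{-1}$ is strongly continuous away from the
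round points of $\partial F(A)$. The earlier proofs rest on the geometry of caps
in a sphere of rank one projections. We give a short proof that rests on the
formula for the product of the roots of a quadratic. The same quadratic yields
the best contraction factor and the convexity of the images of balls.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CS^n$ denote the unit sphere of $\C^n$. A matrix $A\in M_n(\C)$ determines
the map $f_A(x)=x^*Ax$ on $\CS^n$, whose range
\[ F(A)=f_A(\CS^n) \]
is the \emph{field of values} of $A$. This set is compact and, by the
Toeplitz--Hausdorff theorem, convex; see \cite{HJ} for background.

As in \cite{CJKLS}, the multi-valued inverse $f_A^{-1}$ is called \emph{strongly
continuous} at $z\in F(A)$ if, for every $x\in f_A^{-1}(z)$ and every
neighborhood $U$ of $x$ in $\CS^n$, the set $f_A(U)$ is a neighborhood of $z$
relative to $F(A)$. Multiplying $x$ by a unimodular constant does not change
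$f_A(x)$, so using projective space in place of $\CS^n$ gives the same notion. A
point $z\in\partial F(A)$ is \emph{round} unless, near $z$, the boundary
consists of at most two line segments issuing from $z$. Polygons, segments and
singletons thus have no round points.

Corey, Johnson, Kirk, Lins and Spitkovsky proved a scaling theorem for the sets
$f_A(U)$ and deduced that strong continuity can fail only at round points
\cite[Theorems 2 and 4]{CJKLS}. Following Davis \cite{Dav}, they represent the
unit vectors of a two-dimensional subspace by a $2$-sphere of rank one
projections, on which $f_A$ is the restriction of a linear map. They then show,
using simple connectivity and a separation argument, that a spherical cap and
its convex hull have the same image. Leake, Lins and Spitkovsky \cite{LLS} used
this method on the way to a criterion for strong continuity at round points. The
simplest earlier proof known to us is that of Lins and Spitkovsky
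\cite[Lemma 3.1 and Proposition 3.2]{LS}, who replace the topological step by
moving along a chord parallel to the kernel of the linear map. Their proof still
needs Davis's sphere, a computation identifying neighborhoods with caps, and the
lemma on caps, with a constant independent of the subspace.

The proof below needs none of these and relies on no earlier result about
$F(A)$. Its starting point is classical. Adjusting the phase of $y$ so that a
quadratic form is real on the real span of $x$ and $y$ is a standard way to
prove the Toeplitz--Hausdorff theorem \cite{Hal,HJ}, and the resulting quadratic
equation is used to compute preimages under $f_A$ \cite{CPU}. Quadratics with
roots of opposite signs also underlie the rank one decompositions of
\cite{SZ,HZ}. What we add is the observation that the product of the roots
depends only on the contraction factor, and not on $A$, $x$ or $y$. One root is
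therefore uniformly small, and this is the scaling theorem.

Section~\ref{sec:main} contains the proof and its consequences for strong
continuity. Section~\ref{sec:further}, which is not needed for these, uses the
second root to recover the finer information that the caps provide.

\section{Main results}\label{sec:main}

We begin with \cite[Theorem 2]{CJKLS}, stated with an explicit constant.

\begin{theorem}\label{th:scaling}
Let $A\in M_n(\C)$, $x\in\CS^n$ and $z=f_A(x)$. Every neighborhood $U$ of $x$ in
$\CS^n$ satisfies
\[ \delta F(A)+(1-\delta)z\subseteq f_A(U) \]
for some $\delta\in(0,1)$. Namely, if $r>0$ and $U$ contains all unit vectors
$u$ with $\|u-x\|\le 2r$, then one can take $\delta=r^2/(1+r^2)$.
\end{theorem}

The required preimages come from the following computation.

\begin{lemma}\label{le:roots}
Let $x,y\in\CS^n$ have distinct images $z=f_A(x)$ and $w=f_A(y)$. Let $r>0$ and
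$p=(z+r^2w)/(1+r^2)$. After $y$ is multiplied by a suitable unimodular constant,
there are real numbers $t_1,t_2$ such that
\[ t_1t_2=-r^2 \quad\text{and}\quad
f_A\left(\frac{x+t_jy}{\|x+t_jy\|}\right)=p,\quad j=1,2. \]
\end{lemma}

\begin{proof}
We have $z-p=-r^2(w-p)\ne0$, so the matrix $B=(A-pI)/(w-p)$ satisfies
$x^*Bx=-r^2$ and $y^*By=1$. Write $B=H+iK$ with $H,K$ Hermitian, and multiply
$y$ by a unimodular constant so that $\Re(x^*Ky)=0$. Then for real $t$,
\[ (x+ty)^*B(x+ty)=t^2+2t\Re(x^*Hy)-r^2. \]
This real quadratic has a negative constant term, so its roots $t_1,t_2$ are
real, and their product is $-r^2$. The vectors $x+t_jy$ are nonzero, since
$z\ne w$ makes $x$ and $y$ linearly independent. Finally, for a unit vector $u$,
the equation $u^*Bu=0$ means that $f_A(u)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scaling}]
Let $w=f_A(y)$ be any point of $F(A)$, and put $p=\delta w+(1-\delta)z$. If
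$w=z$, then $p=f_A(x)$. Otherwise Lemma~\ref{le:roots} applies, and one of its
two roots, say $t$, has $|t|\le r$. Put $v=x+ty$ and $u=v/\|v\|$. Then
$f_A(u)=p$, and $u\in U$ because
\[ \|u-x\|\le\|u-v\|+\|v-x\|=\bigl|1-\|v\|\bigr|+|t|\le2|t|\le 2r. \qedhere \]
\end{proof}

The passage to strong continuity \cite[Theorem 4]{CJKLS} is the same as in the
earlier work; compare also \cite[Lemma 3.3]{LS}. We include the details for
completeness.

\begin{theorem}\label{th:cont}
Let $A\in M_n(\C)$. If $z\in F(A)$ is not a round boundary point, then
$f_A^{-1}$ is strongly continuous at $z$.
\end{theorem}

\begin{proof}
By hypothesis there is $\rho>0$ such that each radius
$\{z+se^{i\theta}\colon 0<s<\rho\}$ either lies in $\partial F(A)$ or misses
$\partial F(A)$. Radii are connected and $F(A)$ is closed, so each radius either
lies in $F(A)$ or misses $F(A)$.

Let $U$ be a neighborhood of some $x\in f_A^{-1}(z)$, and take $\delta$ from
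Theorem~\ref{th:scaling}. If $\zeta\in F(A)$ and $0<|\zeta-z|<\delta\rho$, then
$w=z+(\zeta-z)/\delta$ is on the same radius as $\zeta$. Hence $w\in F(A)$ and
$\zeta=\delta w+(1-\delta)z\in f_A(U)$.
\end{proof}

Theorem~\ref{th:cont} covers interior points, points inside flat portions of the
boundary, and points where two flat portions meet. Round points cannot be
included in general \cite[Example 8]{CJKLS}. There are, however, two familiar
classes with no exceptional points \cite[Corollaries 5 and 6]{CJKLS}. Recall
that $A$ is \emph{convexoid} if $F(A)$ is the convex hull of its eigenvalues, as
is the case when $A$ is normal.

\begin{cor}
If $A$ is convexoid or $2$-by-$2$, then $f_A^{-1}$ is strongly continuous at
every point of $F(A)$.
\end{cor}

\begin{proof}
In the convexoid case there are no round points. Let $A$ be $2$-by-$2$, let $z$
be round, and let $f_A(x)=z$. Since $F(A)$ is convex (Lemma~\ref{le:roots}
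reproves this), we may translate and rotate so that $z=0$ and $H=(A+A^*)/2$ is
positive semidefinite. Then $Hx=0$. Also $H\ne0$, since $F(A)$ is not contained
in a line. Thus $H=\lambda(I-xx^*)$ with $\lambda>0$. Given $\zeta\in F(A)$,
choose $u\in f_A^{-1}(\zeta)$ with $x^*u\ge0$. Then
\[ \|u-x\|^2=2(1-x^*u)\le2(1-|x^*u|^2)=\frac{2\Re\zeta}{\lambda}, \]
which tends to $0$ as $\zeta\to0$.
\end{proof}

\section{Further observations}\label{sec:further}

So far we have used only the size of the product $t_1t_2$. Its sign allows us to
control one more Hermitian form. The resulting statement is not new, since it
can also be read off from Davis's sphere.

\begin{prop}\label{pr:third}
Let $A,P\in M_n(\C)$ with $P$ Hermitian, let $x,y\in\CS^n$, and let
$0<\delta<1$. Then some $u\in\CS^n$ satisfies
\[ f_A(u)=(1-\delta)f_A(x)+\delta f_A(y),\qquad
f_P(u)\ge(1-\delta)f_P(x)+\delta f_P(y). \]
\end{prop}

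\begin{proof}
If $f_A(x)=f_A(y)$, take whichever of $x,y$ gives the larger value of $f_P$.
Otherwise apply Lemma~\ref{le:roots} with $r^2=\delta/(1-\delta)$. By
subtracting a real multiple of $I$ from $P$, we may assume that the right-hand
side of the desired inequality is zero. With $\kappa=f_P(y)$, we then have
$f_P(x)=-r^2\kappa=t_1t_2\kappa$, and so
\[ (x+t_jy)^*P(x+t_jy)=t_j\bigl(\kappa(t_1+t_2)+2\Re(x^*Py)\bigr),
\quad j=1,2. \]
The second factor does not depend on $j$, while $t_1$ and $t_2$ have opposite
signs. The expression is therefore nonnegative for at least one $j$, and we
normalize the corresponding vector $x+t_jy$.
\end{proof}

The convexity in the next statement is due to \cite[Lemma 3.2]{LLS}, and the
constant is implicit in the cap computation of \cite{CJKLS}.

\begin{cor}\label{co:sharp}
Let $x\in\CS^n$, $z=f_A(x)$, and $U=\{u\in\CS^n\colon\|u-x\|\le\epsilon\}$ with
$0<\epsilon<\sqrt2$. Then $f_A(U)$ is convex and contains
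$\delta F(A)+(1-\delta)z$ for $\delta=\epsilon^2-\epsilon^4/4$.
\end{cor}

\begin{proof}
Let $P=xx^*$. For a unit vector $u$ we have
$\min_{|\omega|=1}\|\omega u-x\|^2=2-2|x^*u|$. Hence $u$ has a unimodular
multiple in $U$ exactly when $f_P(u)\ge(1-\epsilon^2/2)^2=1-\delta$, and so
\[ f_A(U)=\{f_A(u)\colon u\in\CS^n,\ f_P(u)\ge1-\delta\}. \]
Proposition~\ref{pr:third}, applied to any two vectors with $f_P\ge1-\delta$ and
any weight in $(0,1)$, shows that this set is convex. Applied to $x$ and an
arbitrary $y$ with weight $\delta$, it gives the inclusion, because $f_P(x)=1$
and $f_P(y)\ge0$.
\end{proof}

\begin{example}
Let $n\ge2$ and $A=I-xx^*$. Then $z=0$ and $F(A)=[0,1]$. Since $f_A=1-f_P$, the
last display gives $f_A(U)=[0,\delta]$. Thus no constant larger than that of
Corollary~\ref{co:sharp} is valid for all matrices.
\end{example}

Finally, the proofs of Theorem~\ref{th:scaling} and Corollary~\ref{co:sharp}
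use neither compactness nor finite dimension. They apply without change to
bounded operators on a complex Hilbert space, which is the setting of
\cite[Proposition 3.2]{LS}.

\end{document}
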